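\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Vanishing Below The Rank For Twisted Banach Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

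\begin{document}

\begin{abstract}
We extend the vanishing theorem of Borel--Wallach and Zuckerman to representations on arbitrary Banach spaces, twisted by a non-trivial irreducible finite dimensional representation $V$. The representation may grow like any power less than one of the norm of $V^*$, and this threshold is optimal. We determine the exact range of vanishing for every $V$ and every rate of growth. We deduce linear isoperimetric inequalities with twisted coefficients in all degrees below the rank.
\end{abstract}

\maketitle

\section{Introduction}

Vanishing theorems for the cohomology of semisimple Lie groups grew out of the work of Calabi, Weil and Raghunathan on deformations of lattices. A central result is due to Borel--Wallach \cite{BW} and Zuckerman \cite{Zu}. It says that a non-trivial irreducible unitary representation of a simple Lie group has no cohomology below the real rank, even after tensoring with a finite dimensional representation.

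Much recent work aims to replace Hilbert spaces by Banach spaces, and isometries by operators of slow exponential growth, see e.g. \cite{Laf,dlS,Op,dLdlS,BS}. These results assume something about the geometry of the space, such as uniform convexity. The present paper concerns the \emph{twisted} part of the classical theorem. We show that this part needs no such assumption.

\subsection*{Overview}

Let $G$ be a connected linear semisimple Lie group and $V$ an irreducible finite dimensional complex representation of $G$. Write $\|g\|_V$ for the operator norm on $V$. A \emph{Banach representation} is a strongly continuous representation $(\pi,E)$ on a complex Banach space. We consider the following problem.

\begin{quote}
\emph{Given $V$ and a bound on the growth of $\|\pi(g)\|$, up to which degree does the continuous cohomology $H^q(G,E\otimes V)$ vanish for all $E$?}
\end{quote}

We solve this problem completely. We do not know of a place where it was recorded as a conjecture. It is different from the conjecture of Bader and Sauer \cite{BS} on untwisted super-reflexive representations, about which we prove nothing. Nor do we treat non-uniform lattices.

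\subsection*{Vanishing below the rank}

\begin{theorem}\label{thm:rank}
Assume that $V$ is non-trivial on every non-compact simple factor of $G$. Let $(\pi,E)$ be a Banach representation satisfying
$$\|\pi(g)\|\le C\,\|g^{-1}\|_V^{\,s}\qquad\forall g\in G$$
for some $C>0$ and $0\le s<1$. Then $H^q(G,E\otimes V)=0$ for all $q<\rank_\RR G$.
\end{theorem}

In particular the theorem applies to all isometric representations, including those on spaces of bounded functions.

The statement is optimal in three respects. It fails for $s=1$, as the example $E=V^*$ shows in degree zero. It fails for trivial $V$, since $H^1(G,C(G/P))\neq0$ for a proper parabolic subgroup $P$. It may also fail in the degree equal to the rank, see Example \ref{ex:SLn}.

The closest earlier results that we know are the following. Unitary representations are covered by \cite{BW,Zu}, and in degree one also by the Bochner method of Fisher and Hitchman \cite{FH}. Bamler \cite{Bam} obtained related estimates in the supremum norm for the linearized Einstein operator.

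The classical proofs use either a direct integral decomposition or integration by parts, and neither is available in a general Banach space. We use instead the argument of Wiener and Gelfand that a proper ideal in a unital Banach algebra is not dense. It reduces the problem to admissible representations, see \S\ref{sec:reduction}. For those we follow the induction of \cite[Chapter V]{BW}.

\subsection*{The exact range of vanishing}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition with involution $\theta$ and maximal compact subgroup $K$. Fix a maximal abelian subspace $\fa\subset\fp$ and a closed Weyl chamber $\fa^+$. Let $\mu:G\to\fa^+$ be the Cartan projection and $\rho$ the half sum of the positive roots, counted with multiplicity. For $\nu,\nu'\in\fa^*$ write $\nu\le\nu'$ if this inequality holds pointwise on $\fa^+$.

Let $\psi\in\fa^*$ be dominant. A Banach representation \emph{has growth $\psi$} if $\|\pi(g)\|=O(w(g))$, where
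$$w(g)=e^{\psi(\mu(g^{-1}))}.$$

Let $P=MA_PN$ be a standard parabolic subgroup, possibly $P=G$. We regard $\fa_P^*$ as a subspace of $\fa^*$, and call $\nu\in\fa_P^*$ \emph{positive} if it has positive inner product with all roots of $\fa_P$ in $\fn$. Let $H^j(\fn,V)_\nu$ be the part of $H^j(\fn,V)$ on which $\fa_P$ acts by $\nu-\rho|_{\fa_P}$.

\begin{definition}\label{def:q}
The \textbf{first degree} $q(V,\psi)$ is the least value of $i+j$ such that
$$H^i\bigl(\fm,K\cap M;\ \sigma\otimes H^j(\fn,V)_\nu\bigr)\neq0$$
for some $P$, some irreducible tempered representation $\sigma$ of $M$ and some positive $\nu\in\fa_P^*$ with $\nu\le\rho+\psi$. It is $\infty$ if there are no such data.
\end{definition}

The cohomology of tempered representations is known \cite[III.\S5]{BW}, and $H^j(\fn,V)$ is given by Kostant's theorem. Finding $q(V,\psi)$ is therefore a finite computation in the Weyl group.

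\begin{theorem}\label{thm:exact}
Every Banach representation $E$ of growth $\psi$ satisfies $H^q(G,E\otimes V)=0$ for all $q<q(V,\psi)$. If $q(V,\psi)$ is finite then some Banach representation of growth $\psi$ has non-zero cohomology in that degree.
\end{theorem}

Bergeron and Venkatesh \cite{BV} showed that if $V$ is not isomorphic to its twist $V^\theta$ then the twisted Laplacians have a uniform $L^2$ spectral gap in all degrees. Here is a Banach counterpart. Let $\lambda$ and $\lambda^\theta$ be the highest weights of $V$ and $V^\theta$, and measure weights using the Killing form.

\begin{cor}\label{cor:acyclic}
If $|\lambda-\lambda^\theta|>2|\rho+\psi|$ then $H^q(G,E\otimes V)=0$ for all $q$ and every Banach representation $E$ of growth $\psi$.
\end{cor}

The condition $\lambda\ne\lambda^\theta$ alone does not suffice, even for isometric representations. See Example \ref{ex:H3}.

\subsection*{Uniform lattices}

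The vanishing statements above pass to uniform lattices, by Proposition \ref{prop:lattice}. We give two applications. In both of them $G$ is simple and non-compact, and $\Gamma\le G$ is a torsion-free uniform lattice.

Fix a $\Gamma$-invariant triangulation of the symmetric space $X=G/K$. The flat bundle $X\times V$ carries a $G$-invariant Hermitian metric. This gives $\ell^p$ norms on the twisted chains and cochains of $\Lambda\backslash X$ for every subgroup $\Lambda\le\Gamma$.

\begin{cor}\label{cor:isop}
Let $V$ be non-trivial. There is a constant $C$ such that the following holds for every $\Lambda\le\Gamma$, every $1\le p\le\infty$ and every $q<\rank_\RR G$. Each $\ell^p$ cycle $z$ of degree $q$ on $\Lambda\backslash X$ with coefficients in $V$ bounds a chain of norm at most $C\|z\|_p$. The same is true for cocycles and their primitives.
\end{cor}

For trivial coefficients, the flats in $X$ rule out a linear isoperimetric inequality in this range of degrees.

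The second application makes use of the full range $s<1$.

\begin{cor}\label{cor:holder}
Let $\Gamma$ act by left translations on $Y=G/\Delta$, where $\Delta$ is a uniform lattice. For every $0<\alpha<1$ the cohomology of $\Gamma$ with coefficients in the $\alpha$-H\"older vector fields on $Y$ vanishes below the rank.
\end{cor}

\section{Banach representations and convolution operators}

In this section we realize the differential of the cochain complex inside an algebra that acts on all representations of growth $\psi$ at once.

\subsubsection*{Standing notations}
We fix $V$ and $\psi$. The center of the complex enveloping algebra $U(\fg)$ is denoted $Z(\fg)$, and $\chi$ is the character by which it acts on $V^*$. A \emph{Harish-Chandra module} is a $(\fg,K)$-module of finite length. Its matrix coefficients are always taken between $K$-finite vectors.

\subsection{The cochain complex}

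The function $w$ is $K$-bi-invariant and submultiplicative. Indeed $\psi$ is a non-negative combination of highest restricted weights of finite dimensional representations, and for such a weight $\psi'$ the function $e^{\psi'(\mu(g))}$ is an operator norm.

Let $\cB$ be the space of smooth functions on $G$ all of whose left invariant derivatives are $O(w)$. Let $\overline\cB$ be its completion in the norm $\sup|f|/w$. Right translation makes $\overline\cB$ a Banach representation of growth $\psi$, with space of smooth vectors $\cB$.

Put $W_q=\Lambda^q\fp^*\otimes V$ and $W=\bigoplus_qW_q$. Let $\tau$ be the representation of $K$ on $W$. By the van Est theorem \cite[IX.\S5]{BW}, the cohomology $H^*(G,E\otimes V)$ is computed by the relative Lie algebra complex
$$C^q(E)=(E^\infty\otimes W_q)^K .$$
Its differential $d$ is given by an element of $U(\fg)\otimes\End W$ that does not depend on $E$. We use the same notation $C^q$ for $(\fg,K)$-modules.

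\begin{lemma}\label{lem:closure}
Let $\Pi$ be a Harish-Chandra submodule of $\cB^m$. Its closure is a Banach representation of growth $\psi$ whose space of $K$-finite vectors is $\Pi$. The matrix coefficients of all subquotients of $\Pi$ are $O(w)$.
\end{lemma}

\begin{proof}
Vectors that are $K$-finite and $Z(\fg)$-finite are analytic, so the closure is $G$-invariant \cite{HC}. The projections to the $K$-isotypic components are continuous, and these components of $\Pi$ are finite dimensional. Hence the closure has no new $K$-finite vectors, and every $K$-finite functional on $\Pi$ is continuous. This bounds the matrix coefficients of $\Pi$, which include those of its subquotients.
\end{proof}

\subsection{The convolution algebra}

Regard $U(\fg)$ as the distributions on $G$ supported at the identity. Let $\cS(G)$ be the space of smooth functions $f$ such that $u*f*v\in L^1(G,w)$ for all $u,v\in U(\fg)$. Let $\cD(G)$ be the sum of $\cS(G)$ and the compactly supported distributions.

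A compactly supported distribution is a finite sum of terms $m*u$, where $m$ is a compactly supported measure and $u\in U(\fg)$. It is also a finite sum of terms $u*m$. It follows that $\cD(G)$ is an algebra, that $\cS(G)$ is a two-sided ideal in it, and that $\cD(G)$ acts on $E^\infty$ whenever $E$ has growth $\psi$. Moreover
\begin{equation}\label{eq:sandwich}
\cS(G)*L^1(G,w)*\cS(G)\subset\cS(G).
\end{equation}

Consider the idempotent $e=\int_K\delta_k\otimes\tau(k)\,dk$ and define
$$\cD=e\,(\cD(G)\otimes\End W)\,e,\qquad \cS=e\,(\cS(G)\otimes\End W)\,e,$$
$$\cA=e\,(L^1(G,w)\otimes\End W)\,e .$$
We write $1$ for the unit $e$ of $\cD$ and $e_q$ for its component in degree $q$. The algebra $\cD$ acts on $C^*(E)$ and contains $d$. Elements of $Z(\fg)$ define central elements of $\cD$. The ideal $\cS$ is dense in the Banach algebra $\cA$.

The next statement is Wigner's lemma at the level of cochains.

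\begin{lemma}\label{lem:wigner}
For every $z\in Z(\fg)$ there is $a\in\cD$ of degree $-1$ with $z-\chi(z)=da+ad$.
\end{lemma}

\begin{proof}
The modules $P_q=U(\fg)\otimes_{U(\fk)}W_q^*$ form the standard projective resolution of the $(\fg,K)$-module $V^*$, and $C^q(E)=\Hom_{\fg,K}(P_q,E^\infty)$. The chain map $z-\chi(z)$ of $P_*$ lifts the zero endomorphism of $V^*$, so it is null-homotopic. A homomorphism $P_{q-1}\to P_q$ is given by a $K$-invariant element of $U(\fg)\otimes\Hom(W_q,W_{q-1})$. The homotopy therefore defines the required element of $\cD$.
\end{proof}

\begin{lemma}\label{lem:parametrix}
Let $\Omega$ be the Casimir element. There are $b\in\cD$ and $\kappa\in\cS$ with $b\,(\Omega-\chi(\Omega))=1-\kappa$.
\end{lemma}

\begin{proof}
Take orthonormal bases $X_i$ of $\fp$ and $Y_j$ of $\fk$. Then $\Omega=L-2\sum Y_j^2$, where $L=\sum X_i^2+\sum Y_j^2$ is elliptic on $G$. Since $(Y_j\otimes1)e=-(1\otimes\tau(Y_j))e$ we obtain
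$$(\Omega-\chi(\Omega))e=(L\otimes1+1\otimes B)e$$
for a diagonalizable $B\in\End W$.

For each eigenvalue $\beta$ of $B$, cut off a local fundamental solution of $L+\beta$. This gives a compactly supported distribution $b_\beta$ such that $b_\beta*(L+\beta)$ differs from the Dirac mass by a function in $C_c^\infty(G)$. Let $\mathrm{pr}_\beta$ be the spectral projections of $B$ and take $b=e\,(\sum_\beta b_\beta\otimes\mathrm{pr}_\beta)\,e$.
\end{proof}

\section{From Banach to admissible representations}\label{sec:reduction}

Our goal in this section is the following reduction.

\begin{theorem}\label{thm:reduction}
Let $n\ge0$. Assume that $H^q(\fg,K;\Pi\otimes V)=0$ for all $q<n$ and every irreducible Harish-Chandra module $\Pi$ whose matrix coefficients are $O(w)$. Then $H^q(G,E\otimes V)=0$ for all $q<n$ and every Banach representation $E$ of growth $\psi$.
\end{theorem}

The plan is to build a contraction of the complex inside $\cD$, one degree at a time.

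\begin{definition}
A \textbf{contraction below degree $q$} is a sequence of elements $h_j\in e_{j-1}\cD e_j$ for $0\le j\le q$, with $h_0=0$, such that $dh_j+h_{j+1}d=e_j$ for all $j<q$.
\end{definition}

\begin{prop}\label{prop:alternative}
Assume that a contraction below degree $q$ does not extend to one below degree $q+1$. Then there is a cocycle $\omega\in C^q(\overline\cB)$ which is not a coboundary and on which $Z(\fg)$ acts by $\chi$.
\end{prop}

\begin{proof}
Put $p=e_q-dh_q$. The contraction identities give $pd=0$. Therefore $p^2=p$ and $dp=de_q$. Consider the left ideal
$$I=\cD\,de_q+\cD\,(1-p).$$
If $1=x\,de_q+y(1-p)$ then multiplying by $p$ on the right gives $p=x\,de_q$, and $h_{q+1}=e_qxe_{q+1}$ extends the contraction. So $I$ is a proper ideal.

Let $z\in Z(\fg)$ and put $z_0=z-\chi(z)$. As $z_0$ is central, Lemma \ref{lem:wigner} gives
$$z_0=z_0(1-p)+p(da+ad)=z_0(1-p)+pa\,de_q\in I .$$
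In particular $1-\kappa\in I$, where $\kappa$ is as in Lemma \ref{lem:parametrix}.

We claim that $I\cap\cS$ is not dense in $\cA$. Otherwise there is $x\in I\cap\cS$ such that $y=\kappa-x$ has norm less than one. The element $1-y$ lies in $I$. Its inverse
$$1+y+y^2+y\Bigl(\sum_{m\ge1}y^m\Bigr)y$$
lies in $\cD$ by \eqref{eq:sandwich}. This contradicts the properness of $I$.

The dual of $\cA$ consists of the measurable functions $\Phi:G\to\End W$ that are $O(w)$ and satisfy
$$\Phi(k_1gk_2)=\tau(k_2)^{-1}\Phi(g)\tau(k_1)^{-1}\qquad\forall k_1,k_2\in K.$$
The pairing is $\langle f,\Phi\rangle=\int_G\tr(f(g)\Phi(g))\,dg$. The algebra $\cA$ acts on its dual by
$$(f\Phi)(x)=\int_Gf(g)\Phi(xg)\,dg,\qquad\text{so that}\qquad\langle f'f,\Phi\rangle=\langle f',f\Phi\rangle .$$
By the Hahn--Banach theorem there is $\Phi\neq0$ vanishing on $I\cap\cS$.

For every $f'\in\cS$ we have $f'(1-\kappa)\in I\cap\cS$. Hence $\Phi=\kappa\Phi$, and the entries of $\Phi$ lie in $\cB$. Now $x\Phi$ is defined for every $x\in\cD$. If $x\in I$ then $\langle f',x\Phi\rangle=\langle f'x,\Phi\rangle=0$ for all $f'\in\cS$, so $x\Phi=0$.

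Choose $v\in W$ such that $\omega=\Phi(\cdot)v$ is non-zero. Then $\omega$ is a cochain with values in $\cB$ that is annihilated by $I$. The equation $p\omega=\omega$ shows that it has degree $q$. Moreover $d\omega=0$ and $z\omega=\chi(z)\omega$ for all $z\in Z(\fg)$. If $\omega=d\eta$ then $\omega=pd\eta=0$, which is not the case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
It suffices to find a contraction below degree $n$, since it acts on every complex $C^*(E)$. Start with $h_0=0$ and suppose that the construction stops at some $q<n$. Let $\omega$ be given by Proposition \ref{prop:alternative}.

The coordinates of $\omega$ generate a $(\fg,K)$-submodule $\Pi\subset\cB$. It is finitely generated and has an infinitesimal character, so it has finite length by Harish-Chandra's finiteness theorem. The class of $\omega$ in $H^q(\fg,K;\Pi\otimes V)$ is non-zero. By the long exact sequence, some irreducible subquotient of $\Pi$ has non-zero twisted cohomology in degree $q$. Its matrix coefficients are $O(w)$ by Lemma \ref{lem:closure}, contrary to the assumption.
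\end{proof}

\section{Admissible representations of a given growth}

\subsection{Standard modules}

Let $I(P,\sigma,\nu)$ denote the Harish-Chandra module obtained by normalized induction. We recall three facts. The first two are stated for contragredients, since we need submodules in place of quotients.

\begin{enumerate}
\item[(L1)] Every irreducible Harish-Chandra module $\Pi$ embeds in some $I(P,\sigma,-\nu)$ with $\sigma$ irreducible tempered and $\mathrm{Re}\,\nu$ positive. The weight $\nu(\Pi)=\mathrm{Re}\,\nu$ depends only on $\Pi$. Every irreducible subquotient $\Pi'$ of the cokernel satisfies $\nu(\Pi')\le\nu(\Pi)$ and $\nu(\Pi')\ne\nu(\Pi)$. See \cite[IV.\S4]{BW}.

\item[(L2)] In this situation there is a matrix coefficient $c$ of $\Pi$ such that
$$\lim_{t\to\infty}e^{t(\rho-\nu)(H)}c(\exp(-tH))\neq0$$
for every $H$ in the open positive chamber of $\fa_P$. This is Langlands' limit formula \cite[IV.\S4]{BW}.

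\item[(L3)] The space $H^q(\fg,K;I(P,\sigma,-\nu)\otimes V)$ is isomorphic to
$$\bigoplus_{i+j+l=q}H^i\bigl(\fm,K\cap M;\sigma\otimes H^j(\fn,V)_\nu\bigr)\otimes\Lambda^l\fa_P^* .$$
In particular it vanishes unless $\nu$ is real. See \cite[III.3.3]{BW}.
\end{enumerate}

\begin{lemma}\label{lem:upper}
If $\Pi$ is irreducible and its matrix coefficients are $O(w)$ then $\nu(\Pi)\le\rho+\psi$.
\end{lemma}

\begin{proof}
By (L2) the inequality holds on $\fa^+\cap\fa_P$. Let $H\in\fa^+$ and let $H_P$ be its orthogonal projection to $\fa_P$. Then $H-H_P$ is a non-negative combination of simple coroots of $M$, and consequently $H_P\in\fa^+$. As $\rho+\psi$ is dominant,
$$\nu(\Pi)(H)=\nu(\Pi)(H_P)\le(\rho+\psi)(H_P)\le(\rho+\psi)(H).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\sigma$ be irreducible tempered and $\nu\le\rho+\psi$ positive. The matrix coefficients of $I(P,\sigma,-\nu)$ are $O(w)$.
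\end{lemma}

\begin{proof}
Let $\mathsf{H}:G\to\fa$ be the Iwasawa projection and consider the spherical functions
$$\varphi_\nu(g)=\int_Ke^{(\nu-\rho)(\mathsf{H}(gk))}\,dk .$$
The coefficients of $\sigma$ are dominated by the Harish-Chandra function of $M$. By induction in stages, the coefficients of the contragredient $I(P,\tilde\sigma,\nu)$ are therefore $O(\varphi_\nu)$.

As a function of the real parameter $\nu$, the value $\varphi_\nu(g)$ is convex and invariant under the Weyl group. The dominant weight $\nu$ lies in the convex hull of the orbit of $\rho+\psi$. Therefore
$$\varphi_\nu(g)\le\varphi_{\rho+\psi}(g)=\int_Ke^{\psi(\mathsf{H}(gk))}\,dk\le e^{\psi(\mu(g))},$$
where the last step is Kostant's convexity theorem. Replacing $g$ by $g^{-1}$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Let $\Pi$ be irreducible with $\nu(\Pi)\le\rho+\psi$. We claim that $H^q(\fg,K;\Pi\otimes V)=0$ for all $q<q(V,\psi)$.

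By Lemma \ref{lem:wigner} we may assume that $\Pi$ has infinitesimal character $\chi$. There are finitely many such irreducible modules, so we may argue by induction on the partial order of the weights $\nu(\Pi)$. Let $Q$ be the cokernel of the embedding in (L1). There is an exact sequence
$$H^{q-1}(\fg,K;Q\otimes V)\to H^q(\fg,K;\Pi\otimes V)\to H^q(\fg,K;I(P,\sigma,-\nu)\otimes V).$$
The left term vanishes by induction. The right term vanishes by (L3) and Definition \ref{def:q}. This proves the claim. The first assertion of the theorem now follows from Lemma \ref{lem:upper} and Theorem \ref{thm:reduction}.

For the second assertion take $P,\sigma,\nu$ realizing the minimum in Definition \ref{def:q}. By (L3) the module $I(P,\sigma,-\nu)$ has non-zero twisted cohomology in degree $q(V,\psi)$. Choose generators $\tilde v_1,\dots,\tilde v_m$ of its contragredient. Taking matrix coefficients against these vectors embeds the module in $\cB^m$, by Lemma \ref{lem:lower}. Its closure is the required Banach representation, by Lemma \ref{lem:closure}. \qed

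\section{Estimating the first degree}

Choose a $\theta$-stable Cartan subalgebra containing $\fa$ and compatible positive roots for $\fg_\CC$. Let $\delta$ be their half sum, so that $\delta|_\fa=\rho$. By Kostant's theorem, the highest weights of $H^j(\fn,V)$ have the form $u(\lambda+\delta)-\delta$ with $u$ an element of length $j$ in the complex Weyl group. Hence the data in Definition \ref{def:q} satisfy
\begin{equation}\label{eq:kostant}
\nu=u(\lambda+\delta)|_{\fa_P}
\end{equation}
for such an element $u$.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
For a suitable norm on $V$ we have $\|g\|_V=e^{\lambda(\mu(g))}$. So $E$ has growth $\psi=s\lambda|_\fa$. By Theorem \ref{thm:exact} it suffices to show that $i+j\ge\rank_\RR G$ for all data in Definition \ref{def:q}.

Tempered representations of $M$ have no cohomology with finite dimensional coefficients below the real rank of $M$ \cite[III.\S\S4--5]{BW}. Thus
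$$i\ge\rank_\RR G-\dim\fa_P .$$

The weight $\beta=(\lambda+\delta)-u(\lambda+\delta)$ lies in the span of at most $j$ simple roots of $\fg_\CC$, namely those occurring in a reduced word for $u$. Let $H$ be one of the $\dim\fa_P$ fundamental coweights lying in $\fa_P$. It acts on $V$ by a non-zero traceless operator with real eigenvalues, the largest of which is $\lambda(H)$. So $\lambda(H)>0$, and \eqref{eq:kostant} gives
$$\beta(H)=(\lambda+\rho-\nu)(H)\ge(1-s)\lambda(H)>0 .$$

A simple root of $\fg_\CC$ restricts to zero or to a simple restricted root. It is therefore non-zero on at most one of these coweights. Since $\beta$ is non-zero on all of them, $j\ge\dim\fa_P$. Adding the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:acyclic}]
Suppose that data as in Definition \ref{def:q} exist. Let $F$ be an irreducible $\fm$-submodule of $H^j(\fn,V)_\nu$ contributing to the cohomology. Then $\sigma$ has the infinitesimal character of $F^*$. Since $\sigma$ is unitary, this forces $F\cong\overline F^*\cong F^\theta$.

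Write $u(\lambda+\delta)=(\xi,\nu)$, where $\xi$ represents the infinitesimal character of $F$. Applying $\theta$ shows that $(\xi,-\nu)$ lies in the Weyl orbit of $\lambda^\theta+\delta$. The distance between two Weyl orbits is attained at their dominant points, so $|\lambda-\lambda^\theta|\le2|\nu|$.

As $\nu$ is dominant and $\nu\le\rho+\psi$, we have $|\nu|^2\le\langle\nu,\rho+\psi\rangle$. Hence $|\nu|\le|\rho+\psi|$, contrary to the assumption. We conclude that $q(V,\psi)=\infty$.
\end{proof}

\begin{example}\label{ex:SLn}
For $G=\mathrm{SL}_n(\RR)$ and the adjoint representation, $q(V,0)=n-1$.
\end{example}

\begin{proof}
The lower bound was proved above. The first and last coordinates of $\lambda+\delta$ are $\pm\frac{n+1}2$, and the others are those of $\rho$. Let $u$ move the two extreme coordinates to the middle.

For even $n$ they form a Levi block of size two. Then $j=n-2$, and a discrete series has cohomology in degree $i=1$. For odd $n$ they form a block of size three together with the zero coordinate. Then $j=n-3$. The coefficient module of this block is self-dual, so a tempered representation has cohomology in degree $i=2$ \cite[III.\S5]{BW}. In both cases $\nu$ is positive, $\nu\le\rho$ and $i+j=n-1$.
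\end{proof}

\begin{example}\label{ex:H3}
Let $G=\mathrm{SL}_2(\CC)$ and let $V=\mathrm{Sym}^a\CC^2\otimes\overline{\mathrm{Sym}^b\CC^2}$ be non-trivial. Then $q(V,0)=1$ if $|a-b|\le2$, and $q(V,0)=\infty$ otherwise.
\end{example}

\begin{proof}
Tempered representations of $G$ contribute exactly when $a=b$, starting in degree one. For the minimal parabolic subgroup, the only possible positive weights in \eqref{eq:kostant} are $\frac{a+b+2}2\rho$ with $j=0$ and $\frac{|a-b|}2\rho$ with $j=1$. The first exceeds $\rho$. The second is allowed exactly when $0<|a-b|\le2$.
\end{proof}

\section{Uniform lattices}

\begin{prop}\label{prop:lattice}
Let $\Gamma$ be a uniform lattice in $G$ and $(\pi,E)$ a Banach representation of $\Gamma$ with $\|\pi(\gamma)\|=O(w(\gamma))$. Then $H^q(\Gamma,E\otimes V)=0$ for all $q<q(V,\psi)$.
\end{prop}

\begin{proof}
Choose a compact set $D$ with $\Gamma D=G$. Let $\widetilde E$ be the space of continuous maps $f:G\to E$ satisfying $f(\gamma x)=\pi(\gamma)f(x)$, with the norm $\sup_D\|f\|$. The group $G$ acts on it continuously by right translation.

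If $xg=\gamma y$ with $x,y\in D$ then $w(\gamma)=O(w(g))$. So $\widetilde E$ has growth $\psi$. Shapiro's lemma \cite[IX.\S2]{BW} gives $H^q(\Gamma,E\otimes V)=H^q(G,\widetilde E\otimes V)$, and Theorem \ref{thm:exact} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isop}]
Let $A=\ell^1(\Gamma)$ and consider the complex of finitely generated free $A$-modules
$$F_*=A\otimes_{\CC\Gamma}\bigl(C_*(X)\otimes V^*\bigr).$$
For every isometric representation $E$ of $\Gamma$, the complex $\Hom_A(F_*,E)$ computes $H^*(\Gamma,E\otimes V)$.

We claim that $F_*$ is exact below the rank. Otherwise let $q<\rank_\RR G$ be the first degree with non-zero homology. The complex splits below degree $q$. Hence $H_q(F_*)$ is finitely generated and
$$H^q(\Hom_A(F_*,E))=\Hom_A(H_q(F_*),E).$$
Let $E$ be a simple quotient of $H_q(F_*)$. Maximal left ideals of $A$ are closed, so $E$ is an isometric Banach representation of $\Gamma$. It satisfies $H^q(\Gamma,E\otimes V)\ne0$. This contradicts Proposition \ref{prop:lattice}, since $q(V,0)\ge\rank_\RR G$.

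It follows that $F_*$ admits a contraction below the rank, given by finitely many matrices over $\ell^1(\Gamma)$. These matrices act on the spaces $\ell^p(\Gamma/\Lambda)$ with norms bounded independently of $p$ and $\Lambda$. Applying $\Hom_A(\cdot,\ell^p(\Gamma/\Lambda))$ gives the statement for cocycles. Tensoring with $\ell^p(\Lambda\backslash\Gamma)$ gives the statement for cycles with coefficients in $V^*$, and we may exchange the roles of $V$ and $V^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Give $Y$ the metric induced by a right invariant metric on $G$. Right invariant vector fields identify the $\Gamma$-module of $\alpha$-H\"older vector fields with $C^\alpha(Y)\otimes\fg$. The translation by $\gamma^{-1}$ has Lipschitz constant $\|\mathrm{Ad}\,\gamma^{-1}\|$. Therefore $\gamma$ acts on $C^\alpha(Y)$ with norm $O(\|\mathrm{Ad}\,\gamma^{-1}\|^\alpha)$.

The representation $\fg_\CC$ is either irreducible or the sum of two complex conjugate irreducible representations. In both cases each summand $V$ has operator norm comparable to $\|\mathrm{Ad}\|$. Apply Proposition \ref{prop:lattice} to each summand, using the estimate $q(V,\alpha\lambda|_\fa)\ge\rank_\RR G$ from the proof of Theorem \ref{thm:rank}.
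\end{proof}

\end{document}
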